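# The annealed heat kernel of Brox's diffusion at all times and distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the annealed transition density of Brox's diffusion up to absolute multiplicative constants, for all $t>0$ and $x\in\mathbb R$. We also find its exact asymptotics in every limiting regime. As $t\to0$ it is Gaussian, uniformly on the whole line. As $t\to\infty$ it satisfies a local limit theorem with the Kesten–Golosov density for $|x|=o(\log^3t)$, and an explicit Gamma-function correction appears at $|x|\asymp\log^3t$. Beyond that scale a single saddle-point formula holds. We also obtain the exact small-time asymptotics of the quenched kernel.

## 1. Introduction

Let $W$ be a two-sided standard Brownian motion. Brox's diffusion $X$ has generator
$$\mathcal L_W=\tfrac12e^{W}\tfrac{d}{dx}\big(e^{-W}\tfrac{d}{dx}\big).$$
Let $q^W(t,x,y)$ be its transition density with respect to Lebesgue measure, and set
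$$q(t,x)=\mathbb E\,q^W(t,0,x),\qquad p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}.$$
Thus $q(t,\cdot)$ is the density of $X_t$ under the annealed law $\mathbb P$, and $\mathbb E\,q^W(t,x,y)=q(t,y-x)$. The function $q$ is positive and even in $x$. It is jointly continuous [WYZ, Lemma 5.1].

### Previous results

**Small times.** Wang, Yang and Zhang [WYZ] proved Varadhan's formula $t\log q(t,x)\to-x^2/2$, locally uniformly, and its quenched version, in a more general setting. Chen and Wang [CW] proved quenched Gaussian bounds with different constants in the upper and lower exponents.

**Typical displacements.** Brox [B] proved that $X_t/\log^2t$ converges in law. The limit density, found by Kesten [Ke] and Golosov [G], is
$$\kappa(\tau)=\frac2\pi\sum_{n\ge0}\frac{(-1)^n}{2n+1}\,e^{-(2n+1)^2\pi^2|\tau|/8}.$$
On the diagonal, [CW] proved that for each $\epsilon>0$ and large $t$,
$$c(\log\log t)^{-11}\le q(t,0)\log^2t\le C(\log\log t)^{5+\epsilon}.$$
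For Sinai's walk, Devulder [D] proved a local limit theorem, which gives an asymptotic equivalent at distances $O(\log^2t)$. The physics papers [BCGL, CD] compute the Laplace transform of $q(t,0)$ exactly, and [CD] derives $\kappa$ by formal asymptotics of the averaged resolvent.

**Deviations.** Hu and Shi [HS] proved $\log\mathbb P(X_t>x)\sim-\pi^2x/(8\log^2t)$ when $x\gg\log^2t$ and $\log x=o(\log t)$. Taleb [T] proved a large deviation principle for $x\asymp t$.

To my knowledge, no sharp off-diagonal estimate for $q$ was known. The range $t^\epsilon\le x\ll t$ is not covered by these annealed results even on the logarithmic scale.

### New results

For $\lambda>0$ consider
$$H_\lambda=-\tfrac12\partial_y(1-e^{-y})\partial_y+4\lambda(e^y-1)\quad\text{on }L^2(0,\infty),$$
defined by closing its quadratic form $\mathfrak h_\lambda$ on $C_c^\infty[0,\infty)$. Let $\Phi(\lambda)$ be its lowest eigenvalue and $\varphi$ its positive normalized eigenfunction. With $K_0,K_1$ the modified Bessel functions, put
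$$h(y)=\frac{K_0(\sqrt{32\lambda e^y})}{K_0(\sqrt{32\lambda})},\qquad a(\lambda)=4\int_0^\infty e^yh\varphi\,dy\int_0^\infty h\varphi\,dy .$$
We shall see that $\Phi$ is analytic, $\Phi'>0$, $\Phi''<0$, and
$$\Phi(\lambda)=\sqrt{2\lambda}+O(\lambda^{-1/2})\qquad(\lambda\to\infty),$$
$$\Phi(\lambda)=\frac{\pi^2}{8}\Big(\log\frac1{8\lambda}-2\gamma\Big)^{-2}+O\big(|\log\lambda|^{-7/2}\big)\qquad(\lambda\to0),$$
where $\gamma$ is Euler's constant. Hence the equation
$$t=|x|\,\Phi'(\lambda)+1/\lambda \tag{1.1}$$
has a unique solution $\lambda=\lambda(t,x)>0$. We write $f\asymp f'$ if $f/f'$ lies between two positive absolute constants.

**Theorem 1.** *For all $t>0$ and $x\in\mathbb R$, with $\lambda=\lambda(t,x)$,*
$$q(t,x)\asymp\frac{\Phi(\lambda)}{\sqrt{\lambda t}}\,e^{\lambda t-|x|\Phi(\lambda)},\qquad \mathbb P(X_t>|x|)\asymp\frac{1}{\sqrt{\lambda t}}\,e^{\lambda t-|x|\Phi(\lambda)} .$$

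**Theorem 2.**

*(a) As $t\to0$, uniformly in $x\in\mathbb R$,*
$$q(t,x)=p_t(x)\big(1+O(\sqrt t)\big).$$

*(b) For every $M$, as $t\to\infty$, uniformly in $|x|\le M\log^3t$,*
$$q(t,x)\sim\frac1{\log^2t}\,\kappa\Big(\frac x{\log^2t}\Big)\,\frac{(8e^{2\gamma})^{-\nu}}{\Gamma(1+\nu)},\qquad \nu=\frac{\pi^2|x|}{4\log^3t}.$$

*(c) Let $D(t)=\sqrt t$ for $t\le1$ and $D(t)=(1+\log t)^3$ for $t\ge1$. As $|x|/D(t)\to\infty$, uniformly in $t>0$, with $\lambda=\lambda(t,x)$,*
$$q(t,x)\sim\frac{a(\lambda)}{\sqrt{2\pi|x\,\Phi''(\lambda)|}}\,e^{\lambda t-|x|\Phi(\lambda)} .$$

These cases are exhaustive: every sequence $(t,x)$ leaving the compact subsets of $(0,\infty)\times\mathbb R$ has a subsequence covered by one of them.

Part (b) contains the local limit theorem, and so gives convergence in total variation in Brox's theorem. Its last factor is less than $1$ for $\nu>0$. The Kesten–Golosov approximation therefore breaks down exactly at distance $\log^3t$.

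**Corollary 3.** *As $t\to\infty$, in the whole range $\log^2t\ll x\ll t$,*
$$\log\mathbb P(X_t>x)\sim-\frac{\pi^2x}{8\log^2(t/x)}.$$

Varadhan's formula does not depend on the environment. The next theorem identifies the factor that does.

**Theorem 4.** *Almost surely, for all $R,\epsilon>0$, as $t\to0$ and uniformly in $|x|,|y|\le R$,*
$$q^W(t,x,y)=p_t(y-x)\exp\Big(-\frac{W(y)-W(x)}2-\frac{|y-x|}8\Big)\big(1+O(t^{1/4-\epsilon})\big).$$

### Method

We write the averaged resolvent as a matrix element of $e^{-xH_\lambda}$. The Riccati diffusion used for this appears in Kotani's lemma (see [KT]) and in [BCGL, CD]. The diffusion and additive functional underlying $H_\lambda$ appear in the description of annealed hitting times in [HS, Theorem 4.1].

The main task is to invert the Laplace transform with a small *relative* error, uniformly in $x$. For large $\lambda$, a dilation makes the operator linear in $\sqrt\lambda$. For small $\lambda$, a slow deformation of the coordinate continues the matrix element to a disc of radius $c\log(1/\lambda)$ in the variable $\log\lambda$. Both steps adapt the complex scaling idea of Aguilar and Combes [AC].

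We use the following facts from [Ka, Chapters VI, VII, IX].

- A densely defined sectorial operator has a Friedrichs extension $A$, and $-A$ generates a holomorphic semigroup.
- If $\operatorname{Re}\langle Af,f\rangle\ge c\|f\|^2$, then $\|e^{-xA}\|\le e^{-cx}$.
- If closed sectorial forms with a common domain depend holomorphically on a parameter, so do their resolvents, semigroups, isolated simple eigenvalues and eigenprojections.

Throughout, $(f,f')=\int ff'$ is the *bilinear* pairing and $\|\cdot\|$ is the $L^2$ norm. In Sections 2–6 we take $x\ge0$.

## 2. The averaged resolvent

Let $g(\lambda,x)=\int_0^\infty e^{-\lambda t}q(t,x)\,dt$, and put
$$k=\sqrt{2\lambda},\qquad \ell=2K_0(4k),\qquad \xi=4ke^{y/2},\qquad v(y)=\xi K_1(\xi).$$
Then $h=2K_0(\xi)/\ell$ and $0<h,v\le1$. Bessel's equation gives
$$h'=-v/\ell,\qquad h''=8\lambda e^yh,\qquad H_\lambda h=\frac{e^{-y}v}{2\ell},\qquad H_\lambda v=4\lambda\ell e^yh. \tag{2.1}$$

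Let $\mathcal S$ be the space of smooth functions on $[0,\infty)$ all of whose derivatives decrease rapidly. On $\mathcal S\subset L^2(dr)$ define
$$N=-\partial_rr\partial_r+r,\qquad P=-\tfrac12(r\partial_r)^2 .$$
The Laguerre functions form an orthonormal eigenbasis of $N$, with eigenvalues $1,3,5,\dots$ and ground state $e_0=\sqrt2e^{-r}$. The operator $J=r\partial_r+\frac12$ is skew-symmetric, and $P=-\frac12J^2+\frac12J-\frac18$. Hence, for complex $k$,
$$\operatorname{Re}\langle(kN+P)f,f\rangle=\operatorname{Re}k\,\langle Nf,f\rangle+\tfrac12\|Jf\|^2-\tfrac18\|f\|^2. \tag{2.2}$$
For $\operatorname{Re}k>0$ the operator $kN+P$ is sectorial, and its closed form has a domain independent of $k$. Let $A_k$ be its Friedrichs extension.

**Lemma 2.1.** *For $\lambda>0$ and $x\ge0$,*
$$g(\lambda,x)=4\,(e^yh,\;e^{-xH_\lambda}h), \tag{2.3}$$
$$g(\lambda,x)=\frac{F(\lambda,x)}{2\lambda\ell^2},\qquad F(\lambda,x):=(e^{-y}v,\;e^{-xH_\lambda}v), \tag{2.4}$$
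$$g(\lambda,x)=\frac2k\,(h_k,\;e^{-xA_k}h_k),\qquad h_k(r):=\frac{K_0\big(4k\sqrt{1+r/(2k)}\big)}{K_0(4k)}. \tag{2.5}$$

*Proof.* Let $\psi_+$ and $\psi_-$ be the positive increasing and decreasing solutions of $\mathcal L_W\psi=\lambda\psi$. Put $U=\psi_+'/\psi_+$ and $V=-\psi_-'/\psi_-$. The classical formula for the Green function [IM, Chapter 4] reads
$$\int_0^\infty e^{-\lambda t}q^W(t,x,x')\,dt=\frac{2}{U_{x'}+V_{x'}}\exp\Big(-\int_x^{x'}U_s\,ds\Big),\qquad x\le x'. \tag{2.6}$$
The exponential factor is the quenched Laplace transform of the hitting time of $x'$ from $x$. Thus $U$ is stationary, and $U_x$ depends only on increments of $W$ to the left of $x$. By reflection, $V_x$ has the same law as $U_x$ and is independent of $(U_s)_{s\le x}$.

The equation for $\psi_+$ gives $(e^{-W}U)'=e^{-W}(2\lambda-U^2)$, that is,
$$dU=U\,dW+(2\lambda+\tfrac12U-U^2)\,dx .$$
The unique invariant law of this diffusion on $(0,\infty)$ has density proportional to $s^{-1}e^{-2s-4\lambda/s}$. Therefore $\mathbb Ee^{-2\rho U_0}=h$, where $\rho=e^y-1$.

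Set $u(x,\rho)=\mathbb E\exp(-\int_0^xU_s\,ds-2\rho U_x)$. Since $2/(U+V)=4\int_0^\infty e^{-2\rho(U+V)}d\rho$, formula (2.6) gives
$$g(\lambda,x)=4\int_0^\infty u\,h\,d\rho .$$
Itô's formula gives
$$\partial_xu=\tfrac12(1+\rho)\partial_\rho(\rho\,\partial_\rho u)-4\lambda\rho u,\qquad u(0,\cdot)=h .$$
Moreover $|\partial_\rho^nu|\le|\partial_\rho^nh|$ for all $n$. So $u(x,\cdot)\in\mathcal S$, and $u$ is $C^1$ in $x$ with values in $L^2(d\rho)$.

In the variable $y$ the equation is $\partial_xu=-H_\lambda u$. In the variable $r=2k\rho$ it is $\partial_xu=-A_ku$. In both cases $u(x,\cdot)$ lies in the operator domain, since the leading coefficient vanishes at $0$. Uniqueness for the Cauchy problem gives (2.3) and (2.5). Finally (2.4) follows from (2.1), (2.3) and the symmetry of $H_\lambda$. ∎

By Cauchy–Schwarz, for $0<y<y'$,
$$|f(y)-f(y')|^2\le2\,\mathfrak h_\lambda(f)\big(y'-y+|\log(1-e^{-y})|\big). \tag{2.7}$$
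Together with the growth of the potential, this shows that $H_\lambda$ has compact resolvent. Since $\mathfrak h_\lambda$ is an irreducible Dirichlet form, $\Phi(\lambda)>0$ is simple and $\varphi>0$. Thus $\Phi$ and $a$ are positive and analytic, and
$$a(\lambda)=\lim_{x\to\infty}g(\lambda,x)e^{x\Phi(\lambda)}.$$
If $(\Phi_n,\varphi_n)_{n\ge1}$ are the other eigenpairs, perturbation theory gives
$$\Phi'=\big(\varphi,4(e^y-1)\varphi\big)>0,\qquad \Phi''=-2\sum_{n\ge1}\frac{(\varphi_n,4(e^y-1)\varphi)^2}{\Phi_n-\Phi}<0.$$
The last inequality is strict because $(e^y-1)\varphi$ is not a multiple of $\varphi$.

## 3. An inversion lemma

Let $\Sigma=\{z\ne0:|\arg z|\le3\pi/4\}$. Let $\mathcal C$ be the boundary of $\{w\in\Sigma:|w|\ge1\}$, oriented upwards. It consists of an arc and two rays.

Suppose $f$ is continuous on $(0,\infty)$, and its Laplace transform $\hat f$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ and is $O(|z|^{-1/2})$ at infinity in $\Sigma$. Then for every $\lambda>0$,
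$$f(t)=\frac\lambda{2\pi i}\int_{\mathcal C}e^{\lambda tw}\hat f(\lambda w)\,dw. \tag{3.1}$$
Indeed, the right side is continuous in $t$ and has Laplace transform $\hat f$ by Cauchy's formula.

Put
$$\omega_0(w)=\log w,\qquad \omega_{1/2}(w)=2(\sqrt w-1),\qquad d=d(w)=|\sqrt w-1|^2.$$

**Lemma 3.1.** *There is $\delta_0>0$ with the following property. Let $\beta\in\{0,\frac12\}$, $T\ge1$ and $0<\delta\le\delta_0$, and suppose*
$$|\theta(w)-1|\le\delta(1+Td)e^{\delta Td}\quad\text{on }\mathcal C. \tag{3.2}$$
*Then, with an absolute implied constant,*
$$\frac1{2\pi i}\int_{\mathcal C}w^{\beta-1}e^{Tw-(T-1)\omega_\beta(w)}\theta(w)\,dw=M_\beta(T)\big(1+O(\delta)\big),$$
*where $M_0(T)=T^{T-1}/\Gamma(T)$ and $M_{1/2}(T)=(\pi T)^{-1/2}e^{T-1/T}$.*

*Proof.* For $\theta=1$ these are Hankel's formula and the inversion formula for the Gaussian kernel. In both cases $M_\beta(T)\asymp e^T/\sqrt T$.

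The exponent equals $T+(w-1)+(T-1)(w-1-\omega_\beta)$. On $\mathcal C$ we have $\operatorname{Re}(w-1)\le-cd$ and $\operatorname{Re}\omega_0\ge0$. Also $w-1-\omega_{1/2}=(\sqrt w-1)^2$ has real part at most $-cd$, because $3\pi/8\le|\arg(\sqrt w-1)|\le11\pi/16$ for $w\in\mathcal C\setminus\{1\}$.

So the exponent has real part at most $T-cTd$. For $\delta\le c/2$ the error is at most
$$\delta e^T\int_{\mathcal C}(1+Td)e^{-cTd/2}\,|dw|\le C\delta e^T/\sqrt T.\qquad∎$$

We record a special case. Given $t,x$, let $\lambda=k^2/2$ solve $t=x/k+1/\lambda$. Then $1/k\le\sqrt t$, $x/k\le t$ and $\lambda t-1=kx/2$. For small $\delta$, the lemma with $\beta=\frac12$ and $T=\lambda t$ shows that
$$\hat f(\lambda w)=\frac{e^{-kx\sqrt w}}{k\sqrt w}\big(1+O(\delta)\big)\ \text{on }\mathcal C\quad\Longrightarrow\quad f(t)=p_t(x)\big(1+O(\delta)\big). \tag{3.3}$$

## 4. Large spectral parameter

**Proposition 4.1.** *The function $g(\cdot,x)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$. For $z\in\Sigma$ and $k=\sqrt{2z}$,*
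$$|g(z,x)|\le C\big(|k|^{-1}+|k|^{-2}\big)e^{-x(\operatorname{Re}k-1/8)}. \tag{4.1}$$
*For large $|z|$, $\Phi$ extends as $\Phi(z)=k+\varepsilon(k)$, where $\varepsilon$ is holomorphic and $\varepsilon^{(j)}(k)=O(|k|^{-1-j})$ for $j=0,1,2$. Uniformly in $x\ge0$,*
$$g(z,x)=k^{-1}e^{-x\Phi(z)}\big(1+O(1/|k|)\big). \tag{4.2}$$

*Proof.* The function $K_0$ has no zeros in the right half-plane, so (2.5) is holomorphic in $\operatorname{Re}k>0$. We work in the sector $|\arg k|\le7\pi/16$, which is slightly larger than needed. Let $\xi=4k\sqrt{1+r/(2k)}$.

For $|k|\le1$ we have $|K_0(4k)|\ge c$ and $|K_0(\xi)|\le K_0(\operatorname{Re}\xi)\le K_0(c\sqrt{|k|r})$. Thus $\|h_k\|^2\le C/|k|$.

For $|k|\ge1$ use $K_0(\xi)=\sqrt{\pi/(2\xi)}\,e^{-\xi}(1+O(1/|\xi|))$ and
$$\xi-4k=\frac{2r}{1+\sqrt{1+r/(2k)}}=r+O(r^2/|k|),\qquad\operatorname{Re}(\xi-4k)\ge c\min(r,\sqrt r).$$
These give
$$\|h_k-e^{-r}\|\le C/|k|. \tag{4.3}$$
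By (2.2), $\|e^{-xA_k}\|\le e^{-x(\operatorname{Re}k-1/8)}$. This proves (4.1).

Now let $|k|$ be large. The vectors $\alpha=Pe_0$ and $\alpha^*=P^*e_0$ are real and independent of $k$. They are orthogonal to $e_0$, since $\int_0^\infty(r^2-r)e^{-2r}dr=0$. On $\mathbb Ce_0\oplus e_0^\perp$ we therefore have
$$A_k-k=\begin{pmatrix}0&(\alpha^*,\cdot)\\ \alpha&A^\perp\end{pmatrix}.$$
The off-diagonal part is bounded, so $A^\perp$ is m-sectorial. By (2.2), $\operatorname{Re}A^\perp\ge2\operatorname{Re}k-\frac18$. Hence $\|(A^\perp-\varepsilon)^{-1}\|\le C/|k|$ for $|\varepsilon|\le1$.

By Rouché's theorem, the equation
$$\varepsilon=-\big(\alpha^*,(A^\perp-\varepsilon)^{-1}\alpha\big)$$
has exactly one root $\varepsilon(k)$ in the unit disc. It is holomorphic, real for real $k$, and $O(1/|k|)$. Cauchy's estimates give the bounds on its derivatives.

The number $k+\varepsilon$ is an eigenvalue of $A_k$, with eigenvector and left eigenfunctional
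$$\tilde e=e_0-(A^\perp-\varepsilon)^{-1}\alpha,\qquad L(f)=(e_0,f)-\big(\alpha^*,(A^\perp-\varepsilon)^{-1}f^\perp\big).$$
The subspace $\ker L$ is invariant under the semigroup. On it $|(e_0,f)|\le C\|f\|/|k|$, so the form of $N$ is at least $2\|f\|^2$. By (2.2), $e^{-x(A_k-k-\varepsilon)}$ is a contraction on $\ker L$.

By (4.3), $h_k=c_k\tilde e+f$ with $c_k=2^{-1/2}+O(1/|k|)$, $f\in\ker L$ and $\|f\|=O(1/|k|)$. Hence, uniformly in $x$,
$$(h_k,e^{-xA_k}h_k)=e^{-x(k+\varepsilon)}\big(\tfrac12+O(1/|k|)\big).$$
For real $k$, letting $x\to\infty$ identifies $k+\varepsilon$ with $\Phi$. This proves (4.2). ∎

**Proof of Theorem 2(a).** Choose $k$ as in (3.3). By (4.2), the hypothesis of (3.3) holds with $\delta=1/k+x/k\le\sqrt t+t$. ∎

Proposition 4.1 also gives, as $\lambda=k^2/2\to\infty$,
$$\Phi'(\lambda)\sim k^{-1},\qquad\Phi''(\lambda)\sim-k^{-3},\qquad a(\lambda)\sim k^{-1}. \tag{4.4}$$
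Taylor's formula in the variable $\sqrt w$ gives, on $\mathcal C$,
$$\Phi(\lambda w)=\Phi(\lambda)+\lambda\Phi'(\lambda)\,\omega_{1/2}(w)+O(d/k).$$

Whenever $\lambda=\lambda(t,x)$ we write
$$T=\lambda t=1+x\lambda\Phi'(\lambda). \tag{4.5}$$
For large $\lambda$ we then have $x/k=O(T/k^2)$, so
$$g(\lambda w,x)=\frac{e^{-x\Phi(\lambda)}}{k\sqrt w}\,e^{-(T-1)\omega_{1/2}(w)}\big(1+O(1/k)\big)e^{O(Td/k^2)}.$$
Lemma 3.1 with $\delta=C/k$ yields
$$q(t,x)\sim(2\pi t)^{-1/2}e^{T-1/T-x\Phi(\lambda)}\qquad\text{uniformly as }\lambda(t,x)\to\infty. \tag{4.6}$$

## 5. Small spectral parameter

In this section $\lambda\to0$. Then $\ell=\log\frac1{8\lambda}-2\gamma+o(1)$, so $\lambda\asymp e^{-\ell}$.

Put $b(\tau)=2\kappa(\tau)e^{\pi^2\tau/8}$. Recall that $2\kappa(\tau)$ is the probability that a Brownian motion started at $0$ stays in $(-1,1)$ up to time $\tau$. So $b$ is positive and continuous on $[0,\infty]$, with $b(0)=1$ and $b(\infty)=4/\pi$.

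The substitution $y=\ell\sigma$ makes $\ell^2H_\lambda$ unitarily equivalent to the operator $Q$ with form
$$\mathfrak q(u)=\int_0^\infty\Big[\tfrac12(1-e^{-\ell\sigma})|u'|^2+4\lambda\ell^2(e^{\ell\sigma}-1)|u|^2\Big]d\sigma .$$

### 5.1 Real parameter

**Proposition 5.1.** *As $\lambda\to0$, the $n$-th eigenvalue of $Q$ tends to $(2n+1)^2\pi^2/8$, for each $n\ge0$. Moreover,*
$$F(\lambda,x)e^{x\Phi(\lambda)}=b(x/\ell^2)+o(1)\quad\text{uniformly in }x\ge0, \tag{5.1}$$
$$\Phi(\lambda)=\frac{\pi^2}{8\ell^2}+O(\ell^{-7/2}). \tag{5.2}$$

*Proof.* **Step 1: the limit operator.** For each $\epsilon>0$, the potential in $\mathfrak q$ tends uniformly to $0$ on $[0,1-\epsilon]$ and to $\infty$ on $[1+\epsilon,\infty)$. Inequality (2.7) becomes
$$|u(\sigma)-u(\sigma')|^2\le2\mathfrak q(u)\big(\sigma'-\sigma+\ell^{-1}|\log(1-e^{-\ell\sigma})|\big),\qquad0<\sigma<\sigma'. \tag{5.3}$$

Suppose $\mathfrak q(u_\lambda)\le C$ along a sequence $\lambda\to0$. Then $u_\lambda\to0$ in $L^2(1+\epsilon,\infty)$. By (5.3), the $u_\lambda$ are locally equicontinuous on $(0,\infty)$, and $|u_\lambda(\sigma)|^2\le C(1+|\log\sigma|)$ on $(0,2]$.

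So a subsequence converges in $L^2$, and locally uniformly on $(0,\infty)$, to a function $u$ vanishing on $[1,\infty)$. By lower semicontinuity, $\frac12\int|u'|^2\le\liminf\mathfrak q(u_\lambda)$. Applying (5.3) with $\sigma'$ fixed, and then letting $\sigma'\to0$, also gives
$$\int_0^\infty\ell e^{-\ell\sigma}|u_\lambda(\sigma)-u(0)|\,d\sigma\to0. \tag{5.4}$$

Conversely, $\mathfrak q(u)\to\frac12\int|u'|^2$ for every $u\in C_c^\infty[0,1)$. By the min–max principle, the eigenvalues of $Q$ converge to those of $-\frac12\partial^2$ on $[0,1]$, with a Neumann condition at $0$ and a Dirichlet condition at $1$. These are simple. So the normalized eigenfunctions converge in $L^2$, up to sign, to $\sqrt2\cos((n+\frac12)\pi\sigma)\mathbf 1_{[0,1]}$.

**Step 2: proof of (5.1).** It suffices to treat sequences with $\tau=x/\ell^2\to\tau_*\in[0,\infty]$. We have
$$F(\lambda,x)e^{x\Phi}=\int_0^\infty\ell e^{-\ell\sigma}v(\ell\sigma)u_\lambda(\sigma)\,d\sigma,\qquad u_\lambda=e^{-\tau(Q-\ell^2\Phi)}v(\ell\,\cdot).$$
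Here $v(\ell\,\cdot)\to\mathbf 1_{[0,1]}$ in $L^2$, and $\int e^{-y}v\,dy\to1$.

If $\tau_*>0$, the spectral theorem bounds $\mathfrak q(u_\lambda)$. By Step 1, $u_\lambda$ converges in $L^2$ to
$$\frac4\pi\sum_{n\ge0}\frac{(-1)^n}{2n+1}e^{-n(n+1)\pi^2\tau_*/2}\cos\big((n+\tfrac12)\pi\sigma\big)\mathbf 1_{[0,1]},$$
where only $n=0$ contributes if $\tau_*=\infty$. The value of this function at $0$ is $b(\tau_*)$, so (5.4) gives the claim.

For $\tau_*=0$, note that $F(\lambda,\cdot)$ is nonincreasing, because $H_\lambda v\ge0$. Also $F(\lambda,0)\le1$. The previous case then gives $\liminf F\ge2\kappa(\tau')$ for every $\tau'>0$. Hence $F\to1$, while $x\Phi\to0$.

**Step 3: proof of (5.2).** Put $p=\pi/2$, $\Phi_*=p^2/(2\ell^2)$ and $f=\sin(ph)$. As a function of $\rho$, $f$ belongs to $\mathcal S$. By (2.1),
$$\begin{aligned}(H_\lambda-\Phi_*)f={}&\Phi_*(v^2-1)f+4\lambda(e^y-1)\big(\sin(ph)-ph\cos(ph)\big)\\&+e^{-y}\Big(\frac{p\,v}{2\ell}\cos(ph)-\Phi_*v^2f\Big).\end{aligned}$$
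The first two terms are bounded by
$$C\ell^{-3}\big[(1-\xi K_1(\xi))K_0(\xi)+\xi^2K_0(\xi)^3\big].$$
Since $dy=2\,d\xi/\xi$, their $L^2$ norm is $O(\ell^{-3})$.

For $y\le\ell/2$ we have $v=1+O(e^{-\ell/3})$ and $h=1-y/\ell+O(e^{-\ell/3})$. So the last term equals $\Phi_*(y-1)e^{-y}$, up to an error of $L^2$ norm $O(\ell^{-4})$. Integration by parts gives
$$\Big|\int\varphi\,(y-1)e^{-y}dy\Big|=\Big|\int\varphi'\,ye^{-y}dy\Big|\le C\,\mathfrak h_\lambda(\varphi)^{1/2}\le C/\ell .$$
Hence $(\Phi-\Phi_*)(\varphi,f)=O(\ell^{-3})$. By Step 1 and positivity, $(\varphi,f)\ge c\sqrt\ell$. This proves (5.2). ∎

### 5.2 Complex parameter

**Proposition 5.2.** *There are absolute constants $\zeta_0,C>0$ such that the following holds for all small $\lambda$ and all $x\ge0$, with $\ell=\ell(\lambda)$. The functions*
$$\mu(\zeta)=\ell^2\Phi(\lambda e^{\ell\zeta}),\qquad B(\zeta)=F(\lambda e^{\ell\zeta},x)\,e^{x\Phi(\lambda e^{\ell\zeta})}$$
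*extend holomorphically from real $\zeta$ to the disc $|\zeta|<\zeta_0$, where $|\mu|\le3$ and $|B|\le C\sqrt\ell$.*

*Proof.* Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Take $\zeta_0\le\frac1{12}$ with $\zeta_0\|\chi'\|_\infty\le\frac12$, and put $j(\sigma)=\sigma-\zeta\chi(\sigma)$.

For real $\zeta$, the map $f\mapsto\sqrt{\ell j'}\,f(\ell j)$ is unitary and preserves $C_c^\infty[0,\infty)$. It takes $\ell^2H_{\lambda e^{\ell\zeta}}$ to the operator $Q_\zeta$ with form
$$\mathfrak q_\zeta(u)=\int_0^\infty\Big[\frac{1-e^{-\ell j}}{2j'}\Big(\frac u{\sqrt{j'}}\Big)'\Big(\frac{\bar u}{\sqrt{j'}}\Big)'+4\lambda\ell^2\big(e^{\ell(j+\zeta)}-e^{\ell\zeta}\big)|u|^2\Big]d\sigma .$$
With $\tau=x/\ell^2$, it gives
$$F(\lambda e^{\ell\zeta},x)=\big(\ell e^{-\ell j}v_\zeta,\;e^{-\tau Q_\zeta}v_\zeta\big), \tag{5.5}$$
where $v_\zeta=\sqrt{j'}\,\xi K_1(\xi)$ and $\xi=\sqrt{32\lambda}\,e^{\ell(j+\zeta)/2}$.

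These formulas make sense for complex $\zeta$, because $\xi K_1(\xi)$ is an entire function of $\log\xi$. The deformation is chosen so that $j=\sigma$ for $\sigma\le\frac13$ and $j+\zeta=\sigma$ for $\sigma\ge\frac23$.

**The vectors.** For $\sigma\ge\frac23$, $v_\zeta$ does not depend on $\zeta$. For $\sigma\le\frac23$ we have $|\xi|^2\le Ce^{-\ell/4}$ and $|\log\xi|\le C\ell$, so $\xi K_1(\xi)=1+o(1)$. Thus $v_\zeta$ is bounded in $L^2\cap L^\infty$. Since $\operatorname{Re}j\ge\sigma/2$,
$$\|\ell e^{-\ell j}v_\zeta\|\le C\sqrt\ell .$$

**The form.** The potential differs from that of $\mathfrak q$ by $O(\ell^2e^{-\ell/4})$, uniformly on $[0,\infty)$. The kinetic term is unchanged on $[0,\frac13]$. On $[\frac13,\infty)$ we have $|e^{-\ell j}|\le e^{-\ell/4}$, $j'=1+O(\zeta_0)$ and $j''=O(\zeta_0)$. For small $\lambda$, Proposition 5.1 gives $\mathfrak q(u)\ge\|u\|^2$. Therefore
$$|\mathfrak q_\zeta(u)-\mathfrak q(u)|\le\big(C\zeta_0+o(1)\big)\mathfrak q(u).$$
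So, for small $\zeta_0$ and $\lambda$, the $\mathfrak q_\zeta$ form a holomorphic family of closed sectorial forms. We may write $Q_\zeta=Q^{1/2}(1+R_\zeta)Q^{1/2}$, with $\|R_\zeta\|$ as small as we wish.

**The semigroup.** Let $\Omega$ be the complement of the union of the disc $|s-\pi^2/8|<1$ and the wedge $|\arg(s-5)|<\pi/4$. By Proposition 5.1, $\|Q(Q-s)^{-1}\|\le C$ on $\Omega$. A Neumann series in
$$Q_\zeta-s=Q^{1/2}(1-sQ^{-1}+R_\zeta)Q^{1/2}$$
then gives $\|(Q_\zeta-s)^{-1}\|\le C$ on $\Omega$.

The Riesz projection $\Pi_\zeta$ for the disc is thus bounded and holomorphic, and has rank one as it does at $\zeta=0$. Its eigenvalue continues $\mu(\zeta)$ and satisfies $|\mu|\le3$. Integrating over the boundary of the wedge gives
$$e^{-\tau Q_\zeta}=e^{-\tau\mu(\zeta)}\Pi_\zeta+O(e^{-5\tau}),\qquad\tau\ge1.$$
For $\tau\le1$ use $\|e^{-\tau Q_\zeta}\|\le1$. Hence $\|e^{-\tau(Q_\zeta-\mu(\zeta))}\|\le C$ for all $\tau\ge0$. Insert this in (5.5). ∎

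For real $\zeta$, (5.2) shows that $\mu(\zeta)\to\frac{\pi^2}{8}(1-\zeta)^{-2}$. By Vitali's theorem the derivatives at $0$ converge too. Combining this with (5.1) as $x\to\infty$, we get
$$\lambda\Phi'(\lambda)\sim-\lambda^2\Phi''(\lambda)\sim\frac{\pi^2}{4\ell^3},\qquad a(\lambda)\sim\frac2{\pi\lambda\ell^2}. \tag{5.6}$$

### 5.3 Inversion

Let $\lambda=\lambda(t,x)$ be small. By (4.5) and (5.6), $x\le CT\ell^3$. Define $\theta$ on $\mathcal C$ by
$$g(\lambda w,x)=g(\lambda,x)\,w^{-T}\theta(w).$$
We verify (3.2) with $\delta=C\ell^{-1/2}$.

**Case $|w|\le\ell^4$.** Put $\zeta=\ell^{-1}\log w$, which tends to $0$. By (2.4) and uniqueness of analytic continuation,
$$\theta(w)=\frac{\ell^2}{\ell(\lambda w)^2}\,\frac{B(\zeta)}{B(0)}\,\exp\Big(-\frac x{\ell^2}\big[\mu(\zeta)-\mu(0)-\mu'(0)\zeta\big]\Big).$$
Here $\ell(\lambda w)=\ell-\log w+o(1)$, and $B(0)\asymp1$ by (5.1). By Cauchy's estimates, $B(\zeta)-B(0)=O(\sqrt\ell\,|\zeta|)$ and the bracket is $O(|\zeta|^2)$. Since $|\log w|^2\le Cd$ on $\mathcal C$,
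$$\theta(w)=\big(1+O(\ell^{-1/2}(1+d))\big)e^{O(Td/\ell)} .$$
This implies (3.2).

**Case $|w|>\ell^4$.** Here $d\asymp|w|$. By (4.1), $|g(\lambda w,x)|\le C\lambda^{-1}e^{x/8}$. By (5.1), $g(\lambda,x)\ge c\lambda^{-1}\ell^{-2}e^{-x\Phi(\lambda)}$. Hence
$$|\theta(w)|\le C\ell^2|w|^Te^{CT\ell^3}\le e^{C'Td/\ell}.$$
Since $\delta Td\ge2$, (3.2) holds again.

Lemma 3.1 with $\beta=0$ gives $q(t,x)=\lambda g(\lambda,x)M_0(T)(1+O(\ell^{-1/2}))$. By (5.1),
$$q(t,x)\sim\frac{b(x/\ell^2)}{2\ell^2}\,\frac{T^{T-1}}{\Gamma(T)}\,e^{-x\Phi(\lambda)}\qquad\text{uniformly as }\lambda(t,x)\to0. \tag{5.7}$$

## 6. Proofs of the annealed results

The one remaining regime is handled by the classical spectral method for local limit theorems.

**Lemma 6.1.** *The formula in Theorem 2(c) holds if $x\to\infty$ and $\lambda(t,x)\to\lambda_*\in(0,\infty)$.*

*Proof.* For $\operatorname{Re}z>0$ the forms $\mathfrak h_z$ are a holomorphic sectorial family with compact resolvents, and (2.3) continues to hold. By (4.1), the integral
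$$q(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{(\lambda+is)t}g(\lambda+is,x)\,ds$$
converges absolutely. Since $\operatorname{Re}\sqrt{2(\lambda+is)}\ge\sqrt{|s|}$, for a large fixed $M$ the range $|s|\ge M$ contributes $O(e^{T-x\Phi(\lambda)-x})$.

We claim that $\|e^{-H_{\lambda+is}}\|<e^{-\Phi(\lambda)}$ for $s\ne0$. The function $f_x=e^{-xH_{\lambda+is}}f$ satisfies
$$\partial_x\|f_x\|^2=-2\mathfrak h_\lambda(f_x)\le-2\Phi(\lambda)\|f_x\|^2 .$$
The operator norm is attained, by compactness. Equality in the claim would therefore give a nonzero solution with $f_x\in\mathbb C\varphi$ for $0<x<1$. Then $\varphi$ would be an eigenfunction of both $H_\lambda$ and $H_{\lambda+is}$, which is impossible.

By continuity, each range $\epsilon\le|s|\le M$ thus contributes $O(e^{T-x\Phi(\lambda)-cx})$ for some $c>0$.

For $z$ near $\lambda_*$, the spectral gap gives $g(z,x)=e^{-x\Phi(z)}(a(z)+O(e^{-cx}))$, with $\Phi$ and $a$ holomorphic. By (1.1), for $z=\lambda+is$,
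$$zt-x\Phi(z)=T-x\Phi(\lambda)+is/\lambda-\tfrac12x|\Phi''(\lambda)|s^2+O(x|s|^3).$$
For small fixed $\epsilon$, rescale $s$ by $x^{-1/2}$ on $|s|\le\epsilon$ and apply dominated convergence. ∎

**Proof of Theorem 2(c).** By (4.4), (5.6) and continuity, $\lambda\Phi'(\lambda)\asymp1/D(1/\lambda)$ for all $\lambda>0$. Thus
$$T-1\asymp x/D(t/T)\ge x/D(t)\to\infty .$$
Pass to a subsequence along which $\lambda$ converges in $[0,\infty]$.

- If the limit is $\infty$, use (4.6), (4.4) and $t\sim x\Phi'(\lambda)$.
- If it is $0$, then $x/\ell^2\to\infty$. Use (5.7), (5.6) and $M_0(T)\sim e^T/\sqrt{2\pi T}$.
- Otherwise $x\to\infty$, and Lemma 6.1 applies. ∎

**Proof of Theorem 2(b).** For fixed $K$ and large $t$, (5.6) shows that the right side of (1.1) at $\lambda=K/t$ is at most $(1+3M)t/K$. Hence $1\le T\le2+3M$ for large $t$. It follows that
$$\ell=\log t-\log(8e^{2\gamma}T)+o(1),\qquad T=1+\nu+o(1).$$
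By (5.2),
$$x\Phi(\lambda)=\frac{\pi^2x}{8\log^2t}+\nu\log(8e^{2\gamma}T)+o(1).$$
Also $b(x/\ell^2)\sim b(x/\log^2t)$. Substitute these in (5.7). The powers of $T$ cancel, leaving the stated formula. ∎

**Proof of Theorem 1.** For the density, it suffices to show that every sequence $(t,x)$ has a subsequence along which the ratio of the two sides stays away from $0$ and $\infty$.

- If $\lambda\to\infty$, use (4.6) and $\Phi(\lambda)\asymp\sqrt\lambda$.
- If $\lambda\to0$, use (5.7), $\Phi(\lambda)\asymp\ell^{-2}$ and $M_0(T)\asymp e^T/\sqrt T$.
- If $\lambda\to\lambda_*\in(0,\infty)$ and $x\to\infty$, use Lemma 6.1 and (4.5).
- In the remaining case $(t,x)$ stays in a compact set, on which both sides are positive and continuous.

For the tail, fix $t$ and regard $\lambda$, $T$ and $I=x\Phi(\lambda)-T+\log T$ as functions of $x$. By (1.1),
$$\frac{dI}{dx}=\Phi(\lambda),\qquad \frac{d\log T}{dx}=\frac{\lambda\Phi'(\lambda)}{1+x\lambda^2|\Phi''(\lambda)|}\in[0,\Phi(\lambda)].$$
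The upper bound holds because $\Phi$ is positive and concave. Therefore
$$-\frac d{dx}\big(\sqrt Te^{-I}\big)\asymp\Phi(\lambda)\sqrt Te^{-I}\asymp q(t,x).$$
The logarithmic derivative of $\sqrt Te^{-I}$ is at most $-\Phi(1/t)/2$, so this function vanishes at infinity. Integrating over $[x,\infty)$ gives the tail estimate. ∎

**Proof of Corollary 3.** Since $t\to\infty$ and $x/t\to0$, (1.1) forces $\lambda\to0$. Then
$$\lambda t/x=\lambda\Phi'(\lambda)+1/x\in[c\ell^{-3},1],$$
so $\log(t/x)\sim\ell$. Hence $x\Phi(\lambda)\sim\pi^2x/(8\log^2(t/x))\to\infty$, while $T=1+O(x\Phi(\lambda)/\ell)$. Apply Theorem 1. ∎

## 7. The quenched kernel: proof of Theorem 4

Fix an integer $R\ge1$ and a rational $\eta\in(\frac13,\frac12)$. It suffices to obtain the error $O(t^{\eta/2})$. By reflection we may assume $x\le y$. Constants in pathwise bounds may depend on $W$, $R$ and $\eta$.

**Localization.** Let $\tilde W$ equal $W$ on $[-4R,4R]$, extended continuously by constants. Let $\tilde q$ be the corresponding kernel. The two diffusions agree until they hit $\pm4R$. By the strong Markov property, for $|x|,|y|\le R$,
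$$|q^W-\tilde q|(t,x,y)\le\max_\pm\sup_{s\le t}\,(q^W+\tilde q)(s,\pm4R,y).$$

Varadhan's formula [WYZ, Theorem 2.1] applies to any continuous potential whose scale function is unbounded in both directions. It says that $s$ times the logarithm of the kernel at $(s,x,y)$ tends to $-(x-y)^2/2$, locally uniformly. So the right side above is $O(e^{-4R^2/t})$. Since $p_t(y-x)\ge e^{-2R^2/t}$ for small $t$, it suffices to treat $\tilde q$.

**The Riccati equation.** Let $|\arg k|\le7\pi/16$ and let $|k|$ be large. On $[-4R,4R]$ put
$$Z(x)=\int_{-4R}^xe^{-2k(x-s)}\,dW(s).$$
Integration by parts defines $Z$ pathwise and gives $\|Z\|_\infty\le C[W]_\eta|k|^{-\eta}$. Here $C$ is deterministic, and $[W]_\eta$ is the Hölder seminorm of $W$ on $[-4R,4R]$.

By the contraction principle, the equation
$$Y(x)=Z(x)-2k\int_{-4R}^xe^{-2k(x-s)}\big(\sinh Y(s)-Y(s)\big)\,ds$$
has a solution with $\|Y\|_\infty=O(|k|^{-\eta})$ and $\|Y-Z\|_\infty=O(|k|^{-3\eta})$. It satisfies
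$$dY=dW-2k\sinh Y\,dx,\qquad Y(-4R)=0.$$

Direct differentiation shows that $\psi_+(x)=\exp\int_{-4R}^xke^{Y}$ solves $\mathcal L_{\tilde W}\psi=\frac12k^2\psi$ on $[-4R,4R]$. It continues to the left as a multiple of $e^{kx}$. Thus, in the analytic continuation of (2.6) for $\tilde W$, we have $U=ke^Y$. By reflection, $V=k(1+O(|k|^{-\eta}))$.

Write $e^Y=1+\sinh Y+(\cosh Y-1)$ and use the equation for $Y$. This gives
$$\int_x^yU=k(y-x)+\frac{W(y)-W(x)}2+\frac k2\int_x^yZ^2+O\big(|k|^{-\eta}+|k|^{1-4\eta}\big). \tag{7.1}$$
Since $\eta>\frac13$, the error is $O(|k|^{-\eta})$.

**The quadratic term.** For each fixed $k$, Itô's formula gives
$$\Delta_k(y):=\frac k2\int_{-4R}^yZ^2-\frac{y+4R}8=\frac14\int_{-4R}^yZ\,dW-\frac18Z(y)^2 .$$
We have $\mathbb E|Z(s)|^2\le C/|k|$, and $[W]_\eta$ has all moments. By Doob's inequality, $\mathbb E\|\Delta_k\|_\infty^2\le C/|k|$.

By its definition, $\Delta_k(y)$ is pathwise holomorphic in $k$. The mean value inequality on discs of radius $c|k|$ therefore gives
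$$\mathbb E\sup\big\{\|\Delta_k\|_\infty^2:\ 2^n\le|k|\le2^{n+1},\ |\arg k|\le3\pi/8\big\}\le C2^{-n}.$$
By Borel–Cantelli, almost surely $\|\Delta_k\|_\infty=O(|k|^{-\eta})$ in this sector.

**Conclusion.** Combine this with (2.6) and (7.1). The Laplace transform of $\tilde q(\cdot,x,y)$ at $k^2/2\in\Sigma$ equals
$$\frac{e^{-k(y-x)}}k\exp\Big(-\frac{W(y)-W(x)}2-\frac{y-x}8\Big)\big(1+O(|k|^{-\eta})\big),$$
uniformly in $-R\le x\le y\le R$. Divide by the middle factor and apply (3.3) with $\delta=O(t^{\eta/2})$. ∎
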